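# Extended jordanian twists from linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist equation for the extended jordanian twist of Kulish, Lyakhovsky and Mudrov, and for its generalization to inhomogeneous Lie algebras, is derived from a linear differential equation. Both sides of the twist equation turn out to solve the same initial value problem. The proof needs no group cocycle, Campbell–Hausdorff series, twisted coproduct or factorization identity.

## 1. Introduction

Triangular quantizations of a Lie algebra $\mathbf g$ are governed by Drinfeld's twist equation [1],

$$
\mathcal F_{12}\,(\Delta\otimes \mathrm{id})(\mathcal F)=\mathcal F_{23}\,(\mathrm{id}\otimes\Delta)(\mathcal F),\qquad \mathcal F\in \mathcal U(\mathbf g)^{\otimes 2}[[\xi]].\tag{1}
$$

Early explicit solutions on nonabelian algebras include the jordanian twist of $sl(2)$ [2] and the series of Giaquinto and Zhang for an extension of the Heisenberg algebra [3]. Kulish, Lyakhovsky and Mudrov [4] found the solution

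$$
\mathcal F=\exp\Big(2\xi\sum_{j=2}^{N-1}E_{1j}\otimes E_{jN}e^{-\sigma}\Big)\exp\big((E_{11}-E_{NN})\otimes\sigma\big),\qquad \sigma=\tfrac12\ln(1+2\xi E_{1N}),\tag{2}
$$

for $sl(N)$. Their Theorem 1, which also appears in [5], gives a twist $\exp(H_\nu\otimes\psi^\nu(X))$ for every Lie algebra with a nondegenerate 1-cocycle.

The proof in [4, 5] passes through the formal group. One integrates the Lie algebra cocycle to a group cocycle and computes the twisted coproduct of $X$. The group cocycle identity then identifies the twisted coproduct of $\psi(X)$ with the Campbell–Hausdorff series, and (1) follows from two factorization identities. The later proof for $\kappa$-Minkowski twists in [6] also rests on this series and on factorization. For finite groups Etingof and Gelaki [7] have a short argument, which transports a twist of an abelian group along a bijective group cocycle (see [8] for locally compact groups). It too takes the group and its cocycle as input.

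Here we stay within the enveloping algebra. The second tensor factor of $\mathcal F$ is a function of commuting generators $X^\mu$, and we show that

$$
\frac{\partial\mathcal F}{\partial X^\mu}=\xi\big(\mathcal F\,\Delta(H_\mu)-(1\otimes H_\mu)\,\mathcal F\big).\tag{3}
$$

This equation is linear in $\mathcal F$, involves only two tensor factors, and implies (1) by the Leibniz rule. To verify it one only has to differentiate an exponential.

Two ideas are borrowed. Characterizing a twist by a linear equation, and deducing the cocycle identity from uniqueness, is a known method for dynamical twists [9, 10], where the linear equation is a different, algebraic one. The auxiliary vector $v$ of Sec. 4 is the adjoined unit familiar from pre-Lie algebras [11, 12].

Sec. 2 shows that (3) implies (1). Sec. 3 checks (3) for the extended jordanian twists, which gives the Proposition of [4] and formula (2). Sec. 4 checks it in the general case, which gives Theorem 1 of [4]. Secs. 3 and 4 are independent of each other.

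## 2. Twisting and linear equations

We work over $\mathbb C$, with $\xi$ a formal parameter. A *twist* of $\mathcal U=\mathcal U(\mathbf g)$ is an invertible solution of (1) with $(\epsilon\otimes\mathrm{id})\mathcal F=(\mathrm{id}\otimes\epsilon)\mathcal F=1$. Our elements $\mathcal F$ will be products of exponentials whose exponents are divisible by $\xi$ and annihilated by both counits. So only (1) requires proof.

Let $X^1,\dots,X^n\in\mathbf g$ be commuting and linearly independent. They generate a polynomial subalgebra $P\subset\mathcal U$. **The derivatives $\partial_\mu=\partial/\partial X^\mu$ and the substitution $X=0$ always act on the last tensor factor.** For $f\in P$ we have $\Delta f=f(X\otimes1+1\otimes X)$, so

$$
\partial_\mu\Delta f=\Delta\,\partial_\mu f,\qquad \Delta f\,|_{X=0}=f\otimes1.\tag{4}
$$

**Lemma.** *Let $H_1,\dots,H_n\in\mathbf g$. If $\mathcal F\in(\mathcal U\otimes P)[[\xi]]$ satisfies (3) for all $\mu$, and $\mathcal F|_{X=0}=1$, then $\mathcal F$ satisfies (1).*

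**Proof.** Put $G=(\Delta\otimes\mathrm{id})\mathcal F$ and $K=(\mathrm{id}\otimes\Delta)\mathcal F$. Fix $\mu$ and write $h_i$ for $H_\mu$ in the $i$-th factor. By (3) and (4),

$$
\begin{aligned}
\partial_\mu G&=\xi\big(G\,(h_1+h_2+h_3)-h_3\,G\big),\\
\partial_\mu \mathcal F_{23}&=\xi\big(\mathcal F_{23}\,(h_2+h_3)-h_3\,\mathcal F_{23}\big),\\
\partial_\mu K&=\xi\big(K\,(h_1+h_2+h_3)-(h_2+h_3)\,K\big).
\end{aligned}
$$

The element $\mathcal F_{12}$ is annihilated by $\partial_\mu$ and commutes with $h_3$. In $\partial_\mu(\mathcal F_{23}K)$ the two terms $\pm\xi\,\mathcal F_{23}(h_2+h_3)K$ cancel. Hence both $Z=\mathcal F_{12}G$ and $Z=\mathcal F_{23}K$ satisfy, for every $\mu$,

$$
\partial_\mu Z=\xi\big(Z\,(h_1+h_2+h_3)-h_3\,Z\big),\qquad Z|_{X=0}=\mathcal F_{12}.
$$

If they differed, the lowest nonzero coefficient in $\xi$ of their difference would be a polynomial in $X$ with zero derivatives and zero constant term. This is impossible. $\bullet$

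In both applications $\mathrm{ad}\,H_\mu$ preserves $P$, so $D_\mu=\partial_\mu+\xi\,\mathrm{ad}\,H_\mu$ is a derivation of $P[[\xi]]$. Letting it act on the second tensor factor, we can write (3) as

$$
D_\mu\mathcal F=\xi\,\mathcal F\,(H_\mu\otimes1).\tag{5}
$$

## 3. Extended jordanian twists

Let $\mathbf L$ have the basis $H,E,A_j,B_j$, with $j$ in a finite set, and the relations

$$
[H,E]=2E,\quad [H,A_j]=\alpha_jA_j,\quad [H,B_j]=\beta_jB_j,\quad [A_j,B_k]=\gamma\,\delta_{jk}E,\qquad \alpha_j+\beta_j=2.
$$

The remaining brackets vanish. With a single pair $A,B$ this is the four-dimensional algebra of [4]. Here and in Sec. 4, the power of $\xi$ just records the degree in the commuting generators, and the formulas of [4] for the abstract algebras are read off at $\xi=1$.

**Proposition.** *Put $\sigma=\frac12\ln(1+\gamma\xi E)$ and $W=\xi\sum_jA_j\otimes B_je^{-2\sigma}$. Then $\mathcal F=e^{H\otimes\sigma}e^{W}$ is a twist of $\mathcal U(\mathbf L)$.*

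**Proof.** Take $E,B_j$ for the $X^\mu$ and $\frac\gamma2H,A_j$ for the corresponding $H_\mu$. Clearly $\mathcal F|_{X=0}=1$. The derivations in (5) are

$$
D_E=e^{2\sigma}\frac{\partial}{\partial E}+\frac{\gamma\xi}2\sum_j\beta_jB_j\frac{\partial}{\partial B_j},\qquad D_{B_j}=e^{2\sigma}\frac{\partial}{\partial B_j}.
$$

We have $D_{B_j}\sigma=0$ and $D_{B_j}W=\xi A_j\otimes1$, which commutes with $W$. Thus $D_{B_j}\mathcal F=\xi\,\mathcal F(A_j\otimes1)$.

Next, $D_E\,\sigma=\frac{\gamma\xi}2$, and $\beta_j-2=-\alpha_j$ gives $D_EW=-\frac{\gamma\xi}2[H\otimes1,W]$. Two derivations that agree on $W$ agree on $e^W$, so

$$
D_E\mathcal F=\frac{\gamma\xi}2\,e^{H\otimes\sigma}\Big((H\otimes1)e^W-[H\otimes1,e^W]\Big)=\frac{\gamma\xi}2\,\mathcal F\,(H\otimes1).
$$

This proves (5), and the Lemma applies. $\bullet$

Moving $e^{H\otimes\sigma}$ to the right gives

$$
\mathcal F=\exp\Big(\xi\sum_jA_j\otimes B_je^{-\beta_j\sigma}\Big)\,e^{H\otimes\sigma}.
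$$

In $sl(N)$ the elements $H=E_{11}-E_{NN}$, $E=E_{1N}$, $A_j=2E_{1j}$, $B_j=E_{jN}$ with $1<j<N$ satisfy the relations of $\mathbf L$ for $\alpha_j=\beta_j=1$ and $\gamma=2$. Hence (2) is a twist. The multiparametric twists of [4, Sec. 3] are the images of $\mathcal F$ under other homomorphisms $\mathbf L\to sl(N)$.

## 4. Lie algebra cocycles and twisting

We now take the general setting of [4, Sec. 6]. Let $\mathbf H$ be a Lie algebra with basis $H_1,\dots,H_n$. Let $\triangleright$ be a representation of $\mathbf H$ on its own underlying space for which the identity map is a 1-cocycle:

$$
[a,b]=a\triangleright b-b\triangleright a.\tag{6}
$$

Any nondegenerate 1-cocycle takes this form once it is used to identify its target with $\mathbf H$. Summing over repeated indices, write $H_\mu\triangleright H_\nu=L^\lambda_{\mu\nu}H_\lambda$. The semidirect sum $\mathbf L=\mathbf H\ltimes\mathbf H^*$ has the brackets

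$$
[H_\mu,X^\nu]=-L^\nu_{\mu\lambda}X^\lambda,\qquad [X^\mu,X^\nu]=0.\tag{7}
$$

Put $L(u)a=u\triangleright a$, and let $\psi=\psi^\nu H_\nu$ be the inverse, under composition, of the formal map

$$
\varphi(u)=\frac{1-e^{-L(u)}}{L(u)}\,u=u-\frac1{2!}\,u\triangleright u+\frac1{3!}\,u\triangleright(u\triangleright u)-\cdots.\tag{8}
$$

This is the map $\varphi$ of [4]. We use only the series (8), and not the fact that it is a group cocycle.

**Theorem.** *$\mathcal F=\exp\big(H_\nu\otimes\psi^\nu(\xi X)\big)$ is a twist of $\mathcal U(\mathbf L)$.*

**Proof.** Since $\mathcal F|_{X=0}=1$, it suffices to verify (5). Fix $\mu$ and put $D=D_\mu$. In the Lie algebra $\widehat{\mathbf H}=(\mathbf H\otimes P)[[\xi]]$ consider

$$
a=\xi H_\mu\otimes1,\qquad x=\xi H_\nu\otimes X^\nu,\qquad u=\psi(x).
$$

Then $\mathcal F=e^u$, and we must show that $w=\mathcal F^{-1}D\mathcal F$ equals $a$.

First, $w$ belongs to $\widehat{\mathbf H}$. Indeed, the Leibniz rule gives $\frac d{dt}\big(e^{-tu}D(e^{tu})\big)=e^{-tu}(Du)e^{tu}$. Both sides are polynomial in $t$ at each order in $\xi$, and integration gives the classical formula

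$$
w=\int_0^1e^{-t\,\mathrm{ad}\,u}(Du)\,dt\ \in\ \widehat{\mathbf H}.
$$

Now adjoin to $\mathbf H$ a vector $v$ with $b\triangleright v=b$ for all $b\in\mathbf H$. Condition (6) says precisely that $V=\mathbf H\oplus\mathbb Cv$ is again an $\mathbf H$-module. Thus $(\mathcal U(\mathbf H)\otimes P)[[\xi]]$ acts on $(V\otimes P)[[\xi]]$, and $D$, acting on the coefficients $P[[\xi]]$, obeys the Leibniz rule for this action. By (8), $e^{-u}\triangleright v=v-\varphi(u)=v-x$, that is,

$$
\mathcal F\triangleright(v-x)=v.\tag{9}
$$

By (7),

$$
Dx=\xi H_\mu\otimes1-\xi^2L^\nu_{\mu\lambda}H_\nu\otimes X^\lambda=a\triangleright(v-x).
$$

Applying $D$ and then $\mathcal F^{-1}$ to (9), we therefore get $(w-a)\triangleright(v-x)=0$. Since $w-a\in\widehat{\mathbf H}$, this reads

$$
w-a=(w-a)\triangleright x.
$$

As $x$ is divisible by $\xi$, the difference $w-a$ is divisible by every power of $\xi$. Hence $w=a$. $\bullet$

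**Note.** Equation (3) also gives $\mathcal F$ without inverting $\varphi$. Put $\rho=H_\nu\otimes X^\nu$ and $Q=1\otimes X^\nu H_\nu$. The element $\mathcal F$ depends on $\xi$ and $X$ only through $\xi X$, so $\xi\,d\mathcal F/d\xi=(1\otimes X^\mu)\,\partial_\mu\mathcal F$. It also commutes with $1\otimes X^\mu$. Thus (3) yields $d\mathcal F/d\xi=\mathcal F(Q+\rho)-Q\mathcal F$, and therefore

$$
\mathcal F=e^{-\xi Q}\,e^{\xi(Q+\rho)}.
$$

Different, normally ordered expressions for twists of this type, in terms of the Weyl algebra, are used in [6].

## 5. Conclusion

The Proposition and Theorem 1 of [4] have been obtained, under their original hypotheses, from the single linear equation (3). All the work in three tensor factors is the cancellation of two terms in the Lemma, where no structure constants appear. For the extended jordanian twist, (3) amounts to two direct differentiations, and the ordinary jordanian twist comes out as the case with no pairs $A_j,B_j$. For a general nondegenerate cocycle, (3) is the derivative of the identity (9), which restates the definition of $\psi$.
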